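\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\numberwithin{equation}{section}

\def\ep{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Conformal heat flow in all dimensions]{Conformal heat flow of harmonic maps in all dimensions and its sharp coupling constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the conformal heat flow, the harmonic map flow is slowed down by a conformal factor which grows with the energy density.
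On surfaces, this flow is known to stay smooth when the coupling constant $b$ is large.
We prove that it stays smooth for all time on a closed manifold of any dimension, for every closed target with sectional curvature at most $2b$.
The case $b=0$ is the long time existence theorem of Eells and Sampson.
The constant $2b$ is optimal: if $n\geq 3$ and $0<2b<\frac{n-2}{n}$, then every closed $n$-manifold carries a solution into the unit sphere $S^n$ which blows up in finite time.
We also show that, for homogeneous targets, global solutions converge to weakly harmonic maps along a sequence of times.
\end{abstract}

\maketitle
\sloppy

\section{Introduction}
\label{sec1}

Let $(M,g_0)$ and $N$ be closed Riemannian manifolds, with $\dim M=n\geq 2$ and $N \hookrightarrow \R^L$ isometrically embedded.
For a map $f : M \times [0,T) \to N$ and a function $u : M \times [0,T) \to \R$, we study the system
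\begin{equation}\label{eq1}
\begin{cases}
f_t = e^{-2u} \tau(f) = e^{-2u} \left(\Delta f + A(f)(df,df)\right)\\
u_t = b e^{-2u} |df|^2 - a
\end{cases}
\end{equation}
with smooth initial data $f(0)=f_0$, $u(0)=u_0$.
The numbers $a,b \geq 0$ are constants, $A$ is the second fundamental form of $N$, and the tension field $\tau(f)$ and the norm $|df|$ are taken with respect to $g_0$.

For $n=2$ this is the conformal heat flow (CHF) introduced by Park \cite{P22}, and its first equation is the harmonic map flow for the metric $e^{2u}g_0$.
We use the same formulas and the same name in every dimension.
For $n \geq 3$, the tension field of $e^{2u}g_0$ has an additional term containing $du$, which is not part of \eqref{eq1}.
With our convention the Dirichlet energy $E(f) = \frac12 \int_M |df|^2$ decreases, and the maps which do not move are exactly the harmonic maps from the given manifold $(M,g_0)$.

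The question behind CHF is whether the theorem of Eells-Sampson \cite{ES64} has a substitute without the curvature assumption.
They proved that the harmonic map flow is smooth for all time if $N$ has non-positive sectional curvature.
For other targets there are global weak solutions, by Struwe \cite{S85} and Chen-Struwe \cite{CS89}.
Finite time singularities occur by Coron-Ghidaglia \cite{CG89} and Chen-Ding \cite{CD90} for $n \geq 3$, and by Chang-Ding-Ye \cite{CDY92} for $n=2$.
They are especially hard to avoid for $n \geq 3$, where the energy is supercritical.
For example, every homotopically nontrivial map $S^n \to S^n$ of small energy blows up \cite{CD90}.

One may try to prevent singularities by letting the domain respond to the map.
In the Ricci-harmonic map flow of M\"uller \cite{M12}, a large coupling constant controls the energy density, but the metric itself can become singular.
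On surfaces, Buzano-Rupflin \cite{BR17} proved smooth long time existence for large coupling.
For CHF the known result is the following.

\begin{theorem}[Park \cite{P23}] \label{park}
Let $n=2$, $a>0$ and $u_0=0$.
Assume $b > 2C_N^2 + C_N$, where $C_N$ bounds $A$ and its first two derivatives.
Then the solution of \eqref{eq1} has no singularity in finite time.
\end{theorem}

Park also obtained such a theorem for a regularized $n$-energy in dimensions $n \leq 4$ \cite{P25}, and for the extrinsic bienergy in dimension four \cite{P26}.
In all these results the energy is critical, and the proofs work by excluding its concentration.

Our first theorem treats the Dirichlet energy in every dimension.
From now on, $\kappa \geq 0$ denotes an upper bound for the sectional curvature of $N$.

\begin{theorem} \label{main1}
Let $M$ have any dimension and assume $2b \geq \kappa$.
Then for all smooth initial data, \eqref{eq1} has a unique smooth solution on $M \times [0,\infty)$.
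It satisfies
\begin{equation} \label{main est}
|f_t| \leq e^{2at}\, \|e^{-2u_0}\tau(f_0)\|_{L^\infty}, \qquad |df| \leq C \exp\left( C \int_0^t e^{2as}\,ds \right),
\end{equation}
where $C$ depends only on $M$, $N$, $b$ and the initial data.
\end{theorem}

Thus every map between closed manifolds is deformed smoothly for all time, with decreasing energy, by a local second order flow.
For $a=b=0$ and $u_0=0$ we recover the long time existence of Eells-Sampson.
The Gauss equation allows $\kappa = C_N^2$, so Theorem~\ref{park} is also a special case.

The proof does not use the energy.
The growth of $u$ cancels the curvature term in the equation for $|f_t|^2$, so the velocity obeys a maximum principle.
This is the pointwise form of the integral estimates for $f_t$ in \cite{P23}, and for $\kappa=0$ it goes back to \cite{ES64} and Hartman \cite{H67}.
A bounded velocity makes the maps $f(t)$ equicontinuous, and then the first equation of \eqref{eq1} can be treated as an elliptic equation on each time slice.
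Donaldson \cite{D85} used this order of estimates for the Hermitian Yang-Mills flow.
Here the tension field is not bounded a priori, but it is controlled by a time integral of $|df|^2$, and the resulting inequality is linear.

The condition $2b \geq \kappa$ might look like a limitation of the method.
Our second theorem shows that it is not.

\begin{theorem} \label{main2}
Let $n \geq 3$, let $N=S^n$ be the unit sphere, and assume
\[
0 < 2b < \frac{n-2}{n}.
\]
There is $\gamma \in (0,2)$ with the following property.
For every closed $n$-manifold $(M,g_0)$, every $x_0 \in M$ and every $a \geq 0$, there is a smooth solution of \eqref{eq1} on $M \times [0,T)$, with $T<\infty$, such that $|df|$ stays bounded away from $x_0$ and
\[
C^{-1} (T-t)^{-1/\gamma} \leq \|df(t)\|_{L^\infty} \leq C (T-t)^{-1/\gamma}
\]
for $t$ close to $T$.
\end{theorem}

Since $\frac{n-2}{n} \to 1$, the two theorems determine the coupling constant exactly.

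\begin{cor} \label{sharp}
Let $a \geq 0$ and $b,\kappa>0$.
The following are equivalent.
\begin{enumerate}
\item For every closed $M$, every closed $N$ with sectional curvature at most $\kappa$, and every smooth $f_0$, the solution of \eqref{eq1} with $u_0=0$ is smooth for all time.
\item $2b \geq \kappa$.
\end{enumerate}
\end{cor}

The singularity in Theorem~\ref{main2} is modeled on a corotational self-similar solution.
For the harmonic map flow such solutions were found by Fan \cite{F99} for $3 \leq n \leq 6$, by shooting, and they do not exist for $n \geq 7$ by Bizo\'n-Wasserman \cite{BW15}.
CHF has one more scaling symmetry.
Hence the exponent $\gamma$ is not fixed by dimensional analysis, and we use it as the shooting parameter.
We then transplant the solution to $M$ by adjusting finitely many unstable modes.
This is a familiar strategy for supercritical equations, see for example Collot-Rapha\"el-Szeftel \cite{CRS19}.
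The additional point here is that the equation for $u$ has no smoothing effect.

Some homotopy classes contain no harmonic map, see Eells-Wood \cite{EW76}, so the solutions in Theorem~\ref{main1} cannot always converge smoothly.
At infinite time we have the following result.

\begin{theorem} \label{main3}
Let $(f,u)$ be a smooth solution of \eqref{eq1} on $M \times [0,\infty)$.
There are $t_k \to \infty$, a map $f_\infty \in W^{1,2}(M,N)$ and a measure $\nu \geq 0$ such that $\tau(f(t_k)) \to 0$ in $L^1$, $f(t_k) \to f_\infty$ in $W^{1,q}$ for all $q<2$, and
\[
|df(t_k)|^2 \, dvol \rightharpoonup |df_\infty|^2 \, dvol + \nu.
\]
The map $f_\infty$ is weakly harmonic if $N$ is homogeneous, and also if $\nu$ is carried by a set of zero $W^{1,2}$-capacity.
If $b \geq \kappa$, then $t_k$ can be chosen as a subsequence of any given sequence tending to infinity.
\end{theorem}

Two questions are left open.
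In a fixed dimension $n \geq 3$, we do not know what happens for $\frac{n-2}{n}\kappa \leq 2b < \kappa$.
And for a general target we do not know whether $f_\infty$ is always weakly harmonic.

\section{Local existence and pointwise estimates}
\label{sec2}

We begin by removing the constant $a$.
Put $\beta = 2b$ and $\rho = e^{2u+2at}$, and take $\int_0^t e^{2as}ds$ as the new time variable, again denoted by $t$.
Then \eqref{eq1} becomes
\begin{equation} \label{eq2}
\begin{cases}
\rho f_t = \tau(f)\\
\rho_t = \beta |df|^2
\end{cases}
\end{equation}
with $\rho(0) = \rho_0 = e^{2u_0}$.
The change of time is a diffeomorphism of $[0,\infty)$, so it is enough to work with \eqref{eq2}.
Note that $\rho \geq \rho_0 > 0$.

\begin{prop} \label{local}
For smooth initial data, \eqref{eq2} has a smooth solution on a maximal interval $[0,T)$.
It is unique among classical solutions.
If $T<\infty$, then $|f_t| + |df|$ is unbounded on $M \times [0,T)$.
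\end{prop}

\begin{proof}
Extend the nearest point projection $\pi_N$ from a neighborhood of $N$ to a smooth map on $\R^L$.
Fix $\mu \in (0,1)$, and let $X$ be the space of maps $f : M \times [0,t_1] \to \R^L$ with $f, df \in C^{\mu,\mu/2}$.
Given $f \in X$, set $\rho = \rho_0 + \beta \int_0^t |df|^2$ and solve
\[
\rho \tilde f_t - \Delta \tilde f = - \nabla^2 \pi_N(f)(df,df), \qquad \tilde f(0) = f_0.
\]
By the Schauder estimates, $f \mapsto \tilde f$ is bounded and Lipschitz from bounded subsets of $X$ to $C^{2+\mu,1+\mu/2}$, uniformly for $t_1 \leq 1$.
On functions vanishing at $t=0$, the inclusion of the latter space in $X$ has norm tending to zero with $t_1$.
So for small $t_1$ the map is a contraction of the unit ball about $f_0$.

The fixed point is smooth, because $\rho$ is as regular as $df$ and each use of the Schauder estimates gains one derivative.
For $v = f - \pi_N(f)$, the vector $(\rho \partial_t - \Delta) v = d\pi_N(\nabla^2\pi_N(df,df))$ is tangent to $N$ at $\pi_N(f)$, hence orthogonal to $v$.
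Thus $(\rho\partial_t - \Delta)|v|^2 \leq 0$ and $v=0$.
So $f$ takes values in $N$ and solves \eqref{eq2}.

Next let $(f_1,\rho_1)$, $(f_2,\rho_2)$ be classical solutions with the same data, and put $\phi = f_1-f_2$, $\eta = \rho_1 - \rho_2$.
On a compact time interval,
\[
|\rho_1 \phi_t - \Delta \phi| + |\eta_t| \leq C(|\phi| + |d\phi| + |\eta|).
\]
Hence $\frac{d}{dt}\int_M (\rho_1|\phi|^2 + \eta^2) \leq C \int_M (\rho_1|\phi|^2 + \eta^2)$, which gives uniqueness.

Finally, suppose that $T<\infty$ and $|f_t| + |df|$ is bounded.
Then $\rho$ and $\Delta f$ are bounded, so $f(t)$ is bounded in $C^{1,\mu}(M)$.
Interpolation with the bound for $f_t$ gives $|df(t) - df(s)| \leq C|t-s|^{\mu/(1+\mu)}$.
So $f \in X$ up to time $T$.
As above, the solution is smooth up to time $T$ and can be continued.
\end{proof}

The next lemma is the only place where the curvature of $N$ is compared with $\beta$.

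\begin{lemma} \label{velocity}
A smooth solution of \eqref{eq2} satisfies
\begin{equation} \label{bochner}
(\rho \partial_t - \Delta) |f_t|^2 \leq 2(\kappa - \beta) |df|^2 |f_t|^2.
\end{equation}
In particular, if $\beta \geq \kappa$, then $\|f_t\|_{L^\infty(M)}$ is non-increasing.
\end{lemma}

\begin{proof}
Write $V = f_t$ and $f_i = df(e_i)$, where $\{e_i\}$ is a local orthonormal frame on $M$.
Differentiating $\rho V = \tau(f)$ with the pull-back connection gives
\[
\rho \nabla_t V + \beta |df|^2 V = -\nabla^*\nabla V + \sum_i R^N(V,f_i) f_i.
\]
Take the inner product with $2V$.
Since $-2\langle \nabla^*\nabla V, V\rangle = \Delta |V|^2 - 2|\nabla V|^2$ and $\langle R^N(V,f_i)f_i,V\rangle \leq \kappa |V|^2|f_i|^2$, we get \eqref{bochner}.
The last statement is the maximum principle.
\end{proof}

We also need a classical type of gradient estimate for maps of small oscillation.

\begin{lemma} \label{elliptic}
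There are $r_0,\ep_0,C>0$, depending only on $M$ and $N$, with the following property.
If $0<r \leq r_0$ and a smooth map $f : M \to N$ has oscillation at most $\ep_0$ on every ball of radius $r$, then
\begin{equation}
\|df\|_{L^\infty}^2 \leq C \left( r^{-2} + \|\tau(f)\|_{L^\infty} \right).
\end{equation}
\end{lemma}

\begin{proof}
The interior gradient estimate for the Poisson equation gives $r_0$ and $C_0$ such that
\[
|df(x)| \leq C_0 \left( s^{-1} \osc_{B_s(x)} f + s \|\Delta f\|_{L^\infty} \right) \quad \text{for } 0<s \leq r_0.
\]
Let $G = \|df\|_{L^\infty} > 0$ and $s = 4C_0\ep_0/G$.
If $s > r$, then $G \leq 4C_0\ep_0/r$.
Otherwise we use this $s$, together with $|\Delta f| \leq |\tau(f)| + \|A\|_\infty G^2$, and obtain
\[
G \leq \frac{G}{4} + \frac{4C_0^2 \ep_0}{G} \|\tau(f)\|_{L^\infty} + 4C_0^2 \ep_0 \|A\|_\infty G.
\]
Choose $\ep_0$ so that the last term is at most $G/4$.
Then $G^2 \leq 8C_0^2\ep_0\|\tau(f)\|_{L^\infty}$.
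\end{proof}

\section{Large coupling case - Proof of Theorem~\ref{main1}}
\label{sec3}

Assume $\beta \geq \kappa$ and let $(f,\rho)$ be the maximal solution of \eqref{eq2} on $M \times [0,T)$.
Put $m = \|\rho_0^{-1}\tau(f_0)\|_{L^\infty}$.
By Lemma~\ref{velocity},
\begin{equation} \label{speed}
|f_t| \leq m, \qquad |\tau(f)| \leq m \rho.
\end{equation}
If $m=0$, the map does not move and the theorem is clear.
So assume $m>0$ and define
\[
Y(t) = 1 + \|df(t)\|_{L^\infty}^2 + m \|\rho(t)\|_{L^\infty}.
\]

Fix $t_1 \in [0,T)$ and let $r = \min\{ r_0, \frac{\ep_0}{4} Y(t_1)^{-1/2} \}$.
The oscillation of $f(t_1)$ on any ball of radius $r$ is at most $\ep_0/2$.
Let $t<T$ satisfy $t_1 \leq t \leq t_1 + \frac{\ep_0}{4m}$.
Then $|f(t) - f(t_1)| \leq \ep_0/4$ by \eqref{speed}, so Lemma~\ref{elliptic} applies to $f(t)$ with the same radius $r$.
It gives
\[
\|df(t)\|_{L^\infty}^2 \leq C Y(t_1) + C m \|\rho(t)\|_{L^\infty}.
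\]
The second equation of \eqref{eq2} gives
\[
m\|\rho(t)\|_{L^\infty} \leq Y(t_1) + m \beta \int_{t_1}^t Y(s)\,ds.
\]
Therefore
\begin{equation}
Y(t) \leq C Y(t_1) + C m \beta \int_{t_1}^t Y(s)\,ds.
\end{equation}
By Gronwall's inequality, $Y(t) \leq C' Y(t_1)$, where $C' = Ce^{C\beta\ep_0/4}$ depends only on $M$, $N$ and $\beta$.

The length $\frac{\ep_0}{4m}$ of this time interval does not depend on $t_1$.
So we can iterate, and we obtain
\begin{equation} \label{growth}
Y(t) \leq C Y(0) e^{Cmt} \quad \text{for all } t \in [0,T).
\end{equation}
By \eqref{speed}, \eqref{growth} and Proposition~\ref{local}, $T = \infty$.
In the original time variable these two estimates become \eqref{main est}.
This proves Theorem~\ref{main1}.

\section{Self-similar analysis}
\label{sec4}

In this section and the next, $n \geq 3$, $N = S^n$, $\beta>0$ and
\[
\delta := n-2-n\beta > 0.
\]
On $\R^n$, the system \eqref{eq2} is invariant under
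\begin{equation} \label{scaling}
(f,\rho) \mapsto \left( f(sx,s^\gamma t),\ s^{2-\gamma} \rho(sx,s^\gamma t) \right), \qquad s>0,
\end{equation}
for every $\gamma$.
For $\gamma>0$ and $t<0$, put $\lambda = (-t)^{1/\gamma}$ and $\xi = \log (|x|/\lambda)$.
We look for an invariant solution
\begin{equation} \label{ansatz}
F = \left( \sin H(\xi) \frac{x}{|x|},\ \cos H(\xi) \right), \qquad R = \gamma \lambda^\gamma |x|^{-2}\, \Pi(\xi).
\end{equation}
The pair $(F,R)$ solves \eqref{eq2} if
\begin{equation} \label{ode}
\begin{cases}
H'' = (\Pi - n + 2) H' + (n-1) \sin H \cos H\\
\Pi' = \gamma \Pi + \beta \left( H'^2 + (n-1) \sin^2 H \right).
\end{cases}
\end{equation}
We consider \eqref{ode} for all $\gamma \in [0,2)$.

\begin{lemma} \label{origin}
For $\gamma \in [0,2)$, there is a solution of \eqref{ode} near $\xi = -\infty$ of the form $H = e^\xi k(e^{2\xi})$, $\Pi = e^{2\xi} p(e^{2\xi})$, where $k,p$ are analytic near $0$ and
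\[
k(0) = 2, \qquad p(0) = \frac{4n\beta}{2-\gamma}.
\]
The functions $k,p$ depend continuously on $\gamma$.
The solution can be continued as long as $H'>0$ and $H<\pi$.
\end{lemma}

\begin{proof}
Put $z = e^{2\xi}$ and $D = 2z \frac{d}{dz}$.
Then \eqref{ode} takes the form
\[
(D+n) Dk = z\, G_1(z,k,Dk,p), \qquad (D + 2-\gamma) p = G_2(z,k,Dk),
\]
where $G_1,G_2$ are entire functions and $G_2(0,2,0) = 4n\beta$.
For $c>0$, the operator $(D+c)^{-1}\psi (z) = \int_0^1 \psi(s^2z)s^{c-1}ds$ has norm at most $1/c$ on bounded holomorphic functions on a disc about $0$.
Substitute $p = (D+2-\gamma)^{-1}G_2$.
It remains to solve
\[
Dk = z (D+n+2)^{-1} G_1, \qquad k = 2 + z (D+2)^{-1}(D+n+2)^{-1} G_1
\]
for the pair $(k,Dk)$.
Because of the factor $z$, this is a contraction on a small disc, locally uniformly in $\gamma$.

Since $\gamma<2$, the second equation of \eqref{ode} integrates to
\begin{equation} \label{Pi}
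\Pi(\xi) = \beta \int_{-\infty}^\xi e^{\gamma(\xi-\zeta)} \left( H'^2 + (n-1)\sin^2 H \right) d\zeta.
\end{equation}
In particular $\Pi$ is positive and increasing.
While $H'>0$ and $H<\pi$, we have
\[
(1 + H' + \Pi)' \leq C (1+H')(1 + H' + \Pi)
\]
and $\int H' \leq \pi$.
So the solution cannot blow up at a finite $\xi$.
\end{proof}

Let $\mathcal U$ be the set of $\gamma \in [0,2)$ for which $H'$ vanishes before $H$ reaches $\pi$.
Let $\mathcal O$ be the set for which $H$ reaches $\pi$ before $H'$ vanishes.
By uniqueness for the first equation of \eqref{ode}, $(H,H')$ never equals $(\frac{\pi}{2},0)$ or $(\pi,0)$.
So the two events cannot happen together, and each of them is transversal.
Hence $\mathcal U$ and $\mathcal O$ are disjoint open subsets of $[0,2)$.

To see that both are nonempty, we compare $F$ with conformal maps.
While $0<H<\pi$, set
\[
Z = \log \tan \frac{H}{2}, \qquad q = Z' = \frac{H'}{\sin H}.
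\]
As $\xi \to -\infty$, the functions $Z - \xi$, $q-1$ and $q'$ are $O(e^{2\xi})$.
From \eqref{ode},
\begin{equation} \label{q1}
q' = (\Pi - n+2) q + (n-1-q^2) \cos H.
\end{equation}
Differentiating once more gives $q'' = c_1 q' + c_2 q$, where
\begin{equation} \label{c12}
\begin{split}
c_1 &= \Pi - n + 2 - 2q\cos H,\\
c_2 &= \gamma \Pi + \left( (1+\beta)(q^2-1) - \delta \right) \sin^2 H.
\end{split}
\end{equation}
Since $c_1 \to -n$ as $\xi \to -\infty$, we obtain
\begin{equation} \label{q2}
q'(\xi) = \int_{-\infty}^\xi \exp\left( \int_\zeta^\xi c_1 \right) c_2(\zeta) q(\zeta) \, d\zeta.
\end{equation}

Formula \eqref{c12} explains the constant $\frac{n-2}{n}$.
In the borderline case $\delta = \gamma = 0$ there is the solution $q \equiv 1$.
It corresponds to an explicit solution of \eqref{eq2} which concentrates in infinite time: $f(x,t)$ is the inverse stereographic projection of $e^t x$, and $\rho = 2(n-2)/(e^{-2t} + |x|^2)$.

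\begin{lemma} \label{under}
We have $0 \in \mathcal U$.
\end{lemma}

\begin{proof}
Let $\gamma=0$.
Then $c_2<0$ near $-\infty$, and also whenever $0 \leq q \leq 1$.
By \eqref{q2}, $q'<0$ and $q<1$ as long as $q>0$.
In particular $Z$ stays finite, so $H$ does not reach $\pi$ before $q$ vanishes.

Suppose that $q>0$ on $\R$.
We claim that $c_1>0$ for large $\xi$.
If $H$ increases to a limit less than $\pi$, then $\Pi \to \infty$ by \eqref{Pi} and the claim follows.
Otherwise $H \to \pi$.
Since $q'$ is integrable, there is $\xi_0$ with $\cos H(\xi_0) \leq -\frac12$ and $q'(\xi_0) > -\frac12$.
As $n-1-q^2 \geq 1$, \eqref{q1} gives $\Pi(\xi_0) > n-2$.
Both $\Pi$ and $H$ increase, so $c_1>0$ on $[\xi_0,\infty)$.

By the claim, $q'' = c_1q' + c_2q<0$ for large $\xi$.
Together with $q'<0$, this contradicts $q>0$.
\end{proof}

\begin{lemma} \label{over}
Every $\gamma<2$ sufficiently close to $2$ belongs to $\mathcal O$.
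\end{lemma}

\begin{proof}
Assume $\gamma \geq 1$ and $2-\gamma<\beta$.
By Lemma~\ref{origin}, there is a maximal interval $I = (-\infty,\xi_1)$ on which
\[
0<H<\pi \quad \text{and} \quad \Pi > n \sin^2 H.
\]
On $I$ we have $c_2 \geq \left( (1+\beta)(q^2-1) + 2 \right)\sin^2 H$.
So \eqref{q2} shows that $q'>0$ and $q>1$ on $I$.

Consider the initial part of $I$ where $\Pi \leq n$.
There $H<\frac{\pi}{2}$, and \eqref{q1} gives $q' \leq \Pi q$.
Since $\Pi' \geq \Pi$, we have $\int_{-\infty}^\xi \Pi \leq \Pi(\xi)$.
Hence $1 \leq q \leq e^\Pi \leq 1 + e^n \Pi$, and one more integration gives $0 \leq Z - \xi \leq ne^n$.
Because $\sin H = 1/\cosh Z$ and $Z<0$, it follows that
\[
e^\xi \leq \sin H \leq C_n e^\xi
\]
with $C_n$ depending only on $n$.
Now \eqref{Pi} gives
\[
\Pi \geq \frac{n\beta}{2-\gamma} e^{2\xi} \geq 2n \sin^2 H
\]
on this part of $I$, provided $2-\gamma \leq \beta/(2C_n^2)$.

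So the inequality $\Pi > n\sin^2 H$ cannot fail while $\Pi \leq n$, and it is automatic when $\Pi>n$.
Therefore either $H(\xi_1)=\pi$ or $\xi_1 = \infty$.
In the second case $\Pi \to \infty$, and $H' \geq \sin H$ gives $H'' \geq (\Pi - 2n+3)H'$.
Then $H$ is unbounded, which is impossible.
\end{proof}

From now on we write
\[
\ell(x,t) = \left( |x|^2 + \lambda(t)^2 \right)^{1/2},
\]
and we use stereographic coordinates on $S^n \setminus \{(0,-1)\}$.
In these coordinates $F = \tan(H/2)\, x/|x|$ takes values in $\R^n$.

\begin{prop} \label{profile}
For some $\gamma \in (0,2)$, \eqref{ansatz} defines a smooth solution of \eqref{eq2} on $\R^n \times (-\infty,0)$ with $dF(0,t) \neq 0$.
With $W = \log R$, it satisfies
\begin{equation} \label{symbol}
\begin{gathered}
|F| \leq C, \qquad C^{-1} \ell^{\gamma-2} \leq R \leq C \ell^{\gamma-2},\\
|\nabla^i \partial_t^j (F,W)| \leq C_{ij}\, \ell^{-i-\gamma j} \quad \text{for } i+j \geq 1.
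\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
The interval $[0,2)$ is connected.
By Lemmas~\ref{under} and~\ref{over}, some $\gamma \in (0,2)$ lies in neither $\mathcal U$ nor $\mathcal O$.
For this $\gamma$, the solution exists on $\R$ and satisfies $H'>0$ and $0<H<\pi$.
Smoothness at $x=0$, positivity of $R$ and $dF(0,t) \neq 0$ follow from Lemma~\ref{origin} and \eqref{Pi}.
It remains to study $\xi \to \infty$, where $\Pi \geq ce^{\gamma\xi}$.

First we show $\sup H<\pi$.
We may assume that $H>\frac{\pi}{2}$ and $\Pi>n-2$ for $\xi \geq \xi_0$.
Suppose $(\Pi-n+2)H' > (n-1)\sin H$ at such a point.
Then $H''>0$, so the left side increases while the right side decreases.
The inequality persists, and $H$ is unbounded.
Hence $q \leq (n-1)/(\Pi-n+2)$ on $[\xi_0,\infty)$.
This is integrable, so $Z$ is bounded above.

Next we show by induction on $j \geq 1$ that
\begin{equation} \label{tail}
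H^{(j)} = O(e^{-\gamma\xi}), \qquad \Pi, \Pi', \dots, \Pi^{(j)} = O(e^{\gamma\xi}).
\end{equation}
Differentiating the first equation of \eqref{ode} $j-1$ times and using the previous cases, we find that $v = H^{(j)}$ satisfies
\[
|v' - (\Pi-n+2)v| \leq K
\]
for some constant $K$ and all large $\xi$.
If $(\Pi-n+2)|v|>K$ at some large $\xi$, then $|v|$ increases from there on.
This contradicts the boundedness of $H^{(j-1)}$.
So $v = O(e^{-\gamma\xi})$, and the second equation of \eqref{ode} gives the rest of \eqref{tail}.

These bounds prove \eqref{symbol} for $j=0$.
The time derivatives are then estimated by the equations \eqref{eq2}.
\end{proof}

\section{Small coupling case - Proof of Theorem~\ref{main2}}
\label{sec5}

In stereographic coordinates, and with $w = \log\rho$, the system \eqref{eq2} for $U = (f,w)$ reads
\begin{equation} \label{eq3}
U_t = \cN(U) := e^{-w} \left( \Delta f + \Gamma(f)(df,df),\ \frac{4\beta |\nabla f|^2}{(1+|f|^2)^2} \right),
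\end{equation}
where $\Gamma$ denotes the Christoffel symbols of $S^n$.
Its linearization at $(F,W)$ acts on $\Phi = (\phi,\eta)$ by
\begin{equation} \label{lin}
\cL \Phi = \left( \phi_t - R^{-1}\Delta\phi - P_1\phi + F_t \eta,\ \ \eta_t + W_t \eta - P_2 \phi \right).
\end{equation}
Here $P_1,P_2$ are first order operators in $x$.
By \eqref{symbol}, their coefficients of $\nabla\phi$ and $\phi$ are $O(\ell^{1-\gamma})$ and $O(\ell^{-\gamma})$, with the corresponding bounds for derivatives.
By \eqref{scaling}, if $\cL\Phi = h$, then $\Phi(sx,s^\gamma t)$ solves the same equation with right side $s^\gamma h(sx,s^\gamma t)$.

Our aim is to solve $\cL\Phi = h$ with $\Phi$ vanishing at the singular point.
Fix
\[
0<\mu<\min\{1,\gamma\}.
\]
For a function $\psi(x,t)$, define the scale-invariant local norms
\[
|\psi|_j(x,t) = \big\| \psi\big(x + \ell(x,t)\,\cdot\,,\,t\big) \big\|_{C^{j,\mu}(B_{1/4})}, \qquad [\Phi] = |\phi|_2 + |\eta|_0.
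\]
All solutions below are classical, and all right sides are continuous.
Directly from \eqref{lin},
\begin{equation} \label{E1}
|\Phi_t|_0 \leq C \ell^{-\gamma} [\Phi] + |\cL\Phi|_0.
\end{equation}

We use the Schauder estimate which requires H\"older continuity only in space, see Lorenzi \cite{L00}.
For a uniformly parabolic equation with coefficients bounded in $C^\mu_x$, it bounds the solution in $L^\infty_t C^{2,\mu}_x$ by the right side in $L^\infty_t C^\mu_x$ and the initial value in $C^{2,\mu}$.
It is localized in the usual way by cut-off functions and interpolation.
For a solution starting at time $t_*$, let $Q$ be the set of $(x',t')$ with
\[
|x'-x| \leq \tfrac12 \ell(x,t), \qquad \max\{t_*,\, t-\ell(x,t)^\gamma\} \leq t' \leq t.
\]
On $Q$ the function $\ell$ is comparable to $\ell(x,t)$.
So after rescaling, the first component of \eqref{lin} gives
\begin{equation} \label{E2}
|\phi|_2(x,t) \leq C \sup_Q \left( |\phi| + |\eta|_0 + \ell^\gamma |\cL\Phi|_0 \right) + C \sup_{Q \cap \{t'=t_*\}} |\phi|_2.
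\end{equation}
The last term is absent if $Q$ does not reach the initial time.
The constants in \eqref{E1} and \eqref{E2} do not depend on $x$, $t$ or $t_*$.

Let $\cB$ be the Banach space of pairs $\Phi$ on $\R^n$ with
\[
\|\Phi\| = \sup_x\, \ell^{-\mu} [\Phi] < \infty,
\]
where $\ell$ and the local norms are those of the time $t=-1$.

\begin{lemma} \label{cauchy}
Let $-1<t_1<0$, $\Phi(-1) \in \cB$ and $\sup \ell^{\gamma-\mu}|h|_0<\infty$.
Then $\cL\Phi = h$ has a unique solution on $\R^n \times [-1,t_1]$ which is bounded in $\cB$, and
\[
\sup_t \|\Phi(t)\| \leq C(t_1) \left( \|\Phi(-1)\| + \sup \ell^{\gamma-\mu} |h|_0 \right).
\]
\end{lemma}

\begin{proof}
On this time interval $\ell$ is comparable to $\langle x \rangle = (1+|x|^2)^{1/2}$.
First replace $\cL$ by $\cL_0\Phi = (\phi_t - R^{-1}\Delta\phi, \eta_t)$.
Since $R^{-1} \leq C\langle x\rangle^2$, the functions $e^{Ct}\langle x\rangle^\mu$ and $e^{Ct}\langle x\rangle$ are strict supersolutions for large $C$.
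The first gives existence, by exhaustion, and a pointwise bound.
The second gives uniqueness.
The analogue of \eqref{E2} then proves the lemma for $\cL_0$.

We have $|(\cL-\cL_0)\Phi|_0 \leq C\ell^{-\gamma}(|\phi|_1 + |\eta|_0)$.
Suppose that $\cL_0\Phi=h$ on a subinterval of length $s$, with zero initial value and $\ell^{\gamma-\mu}|h|_0 \leq 1$.
Integration in time gives $|\Phi|_0 \leq C s \ell^\mu$, and interpolation gives $|\phi|_1 \leq C s^{1/2}\ell^\mu$.
So $\cL$ is inverted by a Neumann series when $s$ is small, depending only on $t_1$.
Finitely many such steps cover $[-1,t_1]$.
\end{proof}

For $0<\theta<1$, define $\cS : \cB \to \cB$ as follows.
Solve $\cL\Phi=0$ with the given value at $t=-1$, and take the function $x \mapsto \Phi(\theta x, -\theta^\gamma)$.
This operator does not improve the regularity of $\eta$, but the next lemma is a substitute for compactness.
We call a sequence \emph{null} if it is bounded in $\cB$ and tends to zero locally uniformly.

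\begin{lemma} \label{null}
If $\Phi_k$ is null, then $\cS\Phi_k$ is null and
\[
\limsup_{k \to \infty} \|\cS\Phi_k\| \leq C_1 \theta^\mu \limsup_{k \to \infty} \|\Phi_k\|,
\]
where $C_1 \geq 1$ does not depend on $\theta$.
\end{lemma}

\begin{proof}
We may assume $\|\Phi_k\| \leq 1$.
Let $\Phi_k = (\phi_k,\eta_k)$ also denote the solutions on $[-1,-\theta^\gamma]$.
By Lemma~\ref{cauchy} and \eqref{E1}, they are locally equicontinuous.
Every limit is a solution with zero initial value, so $\Phi_k \to 0$ locally uniformly.
By interpolation, $\phi_k \to 0$ in $C^2_{loc}(\R^n)$, uniformly in time.

We claim that
\begin{equation} \label{claim}
\limsup_{k \to \infty}\ \sup_{x,t}\ \ell^{-\mu} |\Phi_k|_0 \leq C
\end{equation}
with $C$ independent of $\theta$.
For $|x| \geq 1$, integrating \eqref{E1} gives
\[
\ell^{-\mu}|\Phi_k|_0 \leq C + C(\theta) \ell^{-\gamma}.
\]
This settles the region $|x| \geq r(\theta)$, for a large radius $r(\theta)$.

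In the remaining bounded region only $\eta_k$ has to be considered.
The second component of \eqref{lin} gives
\[
\eta_k(t) = \frac{R(-1)}{R(t)}\, \eta_k(-1) + \frac{1}{R(t)} \int_{-1}^t R\, P_2\phi_k \, dt'.
\]
The last term tends to zero in $C^1_{loc}$.
The factor $R(-1)/R(t)$ is smooth, and it is at most $1$ because $R_t \geq 0$.
The function $\eta_k(-1)$ tends to zero locally uniformly.
Its unscaled $\mu$-H\"older seminorm on the ball about $x$ of radius $\frac14\ell(x,-1)$ is at most $1$, by the choice of the weight in $\cB$.
Hence $\ell^{-\mu}|\eta_k|_0 \leq 1 + o(1)$ for $|x| \leq r(\theta)$, and \eqref{claim} follows.

By \eqref{E2}, the bound \eqref{claim} also holds with $[\Phi_k]$ in place of $|\Phi_k|_0$.
Finally, $\|\cS\Phi_k\|$ is $\theta^\mu$ times the supremum of $\ell^{-\mu}[\Phi_k]$ at time $-\theta^\gamma$.
\end{proof}

Fix $\theta$ so that $C_1\theta^\mu<1$.

\begin{lemma} \label{spectrum}
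There is $\alpha \in (0,\mu)$ such that $\cS$ has no spectrum on the circle $|z| = \theta^\alpha$, and the spectral projection $\cP$ for the region $|z|>\theta^\alpha$ has finite rank.
Moreover, $\cP$ maps some finite dimensional space $\mathcal K \subset C_c^\infty$ isomorphically onto the range of $\cP$.
\end{lemma}

\begin{proof}
Let $|z| > C_1\theta^\mu$, and let $\Phi_k$ be a bounded sequence in the complexification of $\cB$ with $(\cS-z)\Phi_k \to 0$.
By the Arzel\`a-Ascoli theorem, after passing to a subsequence, $\Phi_k - \Phi$ is null for some $\Phi \in \cB$.
The first part of Lemma~\ref{null} gives $(\cS-z)\Phi=0$.
The second part then gives
\[
|z| \limsup_k \|\Phi_k-\Phi\| \leq C_1\theta^\mu \limsup_k \|\Phi_k-\Phi\|,
\]
so $\Phi_k \to \Phi$ in $\cB$.
Thus $\cS - z$ has closed range and finite dimensional kernel.
The region $|z|>C_1\theta^\mu$ is connected, and $\cS-z$ is invertible for large $z$.
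So the spectrum in this region consists of isolated eigenvalues of finite algebraic multiplicity, see Kato \cite[Chapter IV, \S 5]{K}.
We choose $\alpha$ with $C_1\theta^\mu<\theta^\alpha<1$ so that the circle avoids them.

Let $\cS^{-1}$ denote the inverse of $\cS$ on the range of $\cP$.
If $\Phi_k$ is null, then $\cP\Phi_k = \cS^{-j}\cP\cS^j\Phi_k$ gives
\[
\limsup_k \|\cP\Phi_k\| \leq C \theta^{-\alpha j} (C_1\theta^\mu)^j
\]
for every $j$.
Hence $\cP\Phi_k \to 0$.
By cutting off and mollifying, each element of $\cB$ differs from a sequence in $C_c^\infty$ by a null sequence.
So $\cP(C_c^\infty)$ is dense in the finite dimensional range of $\cP$, and is therefore equal to it.
\end{proof}

On a time interval $[-t_0,0)$, define
\[
\|\Phi\|_{\cX} = \sup\, \ell^{-\alpha} \left( [\Phi] + \ell^\gamma|\Phi_t|_0 \right), \qquad \|h\|_{\cY} = \sup\, \ell^{\gamma-\alpha} |h|_0.
\]

\begin{prop} \label{inverse}
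On $\R^n \times [-t_0,0)$ there is a linear map $h \mapsto \Phi$ with $\cL\Phi = h$ and $\|\Phi\|_{\cX} \leq C\|h\|_{\cY}$.
The initial value $\Phi(-t_0)$ is smooth and supported in $\{|x| \leq Ct_0^{1/\gamma}\}$.
The constant $C$ does not depend on $t_0$.
\end{prop}

\begin{proof}
By scaling we may assume $t_0=1$.
Let $\|h\|_{\cY} \leq 1$.
For a solution of $\cL\Phi=h$, put $\Psi_j(x) = \Phi(\theta^jx,-\theta^{\gamma j})$.
By scaling and Lemma~\ref{cauchy},
\[
\Psi_{j+1} = \cS\Psi_j + k_j, \qquad \|k_j\| \leq C\theta^{\alpha j},
\]
where $k_j$ depends linearly on $h$.
Choose the initial value $\Psi_0 \in \mathcal K$ so that $\cP\Psi_0 = -\sum_{i \geq 0} \cS^{-i-1}\cP k_i$.
Then
\[
\Psi_j = \cS^j(1-\cP)\Psi_0 + \sum_{i<j} \cS^{j-i-1}(1-\cP)k_i - \sum_{i \geq j} \cS^{j-i-1}\cP k_i.
\]
By Lemma~\ref{spectrum}, the sums are bounded by geometric series, and $\|\Psi_j\| \leq C\theta^{\alpha j}$.
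Using Lemma~\ref{cauchy} for the intermediate times, we get
\begin{equation} \label{rough}
[\Phi] \leq C \lambda^{\alpha-\mu} \ell^\mu.
\end{equation}

For $|x| \leq \lambda(t)$, this says $[\Phi] \leq C\ell^\alpha$.
For $|x|>\lambda(t)$, let $t_x = \max\{-1,-|x|^\gamma\}$.
On $[t_x,t]$ the function $\ell(x,\cdot)$ is comparable to $|x|$.
At time $t_x$ we have $[\Phi] \leq C|x|^\alpha$.
This follows from \eqref{rough} if $|x| \leq 1$, and from the compact support of the elements of $\mathcal K$ if $|x|>1$.
Now integrate \eqref{E1} from $t_x$ to $t$ and use \eqref{rough}:
\[
|\Phi|_0(x,t) \leq C|x|^\alpha + C|x|^{\mu-\gamma} \int_0^{|x|^\gamma} s^{(\alpha-\mu)/\gamma} ds \leq C|x|^\alpha.
\]
The integral converges because $\mu<\gamma$.
So $|\Phi|_0 \leq C\ell^\alpha$ everywhere.
Then \eqref{E2} and \eqref{E1} give $\|\Phi\|_{\cX} \leq C$.
\end{proof}

With this right inverse we can construct the singular solutions.

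\begin{proof}[Proof of Theorem~\ref{main2}]
If $(f,\rho)$ solves \eqref{eq2} for the metric $cg_0$, then $(f,c\rho)$ solves it for $g_0$.
So, given $\ep>0$, we may enlarge $M$ until the metric is $\ep$-close in $C^4$ to the Euclidean one in normal coordinates on every ball of radius $10$.
We use normal coordinates centered at $x_0$.
Define $\ell$, $\cX$ and $\cY$ on $M \times [-t_0,0)$ as before, with $|x|$ replaced by $\min\{\operatorname{dist}(x,x_0),4\}$.
The constants below do not depend on small $\ep$ and $t_0$.

First we build an approximate solution.
Multiply $(F,W)$ by a cut-off function which equals $1$ on $B_3$ and is supported in $B_4$, and call the result $U^0$.
Let $\mathcal E^0 = \cN(U^0) - U^0_t$, computed in the Euclidean metric.
It is supported in $B_4 \setminus B_3$, and it is smooth up to $t=0$ by \eqref{symbol}.
Put $\bar U = U^0 + t\,\mathcal E^0(\cdot,0)$, extended by zero to $M$.
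The Euclidean error of $\bar U$ is smooth, is supported in the same annulus, and vanishes at $t=0$.
Since $g_0$ differs from the Euclidean metric by $O(\ep|x|^2)$, changing to $g_0$ adds an error whose norm $|\cdot|_0$ is $O(\ep\ell^{2-\gamma})$.
Hence $\mathcal E = \cN(\bar U) - \bar U_t$, computed with $g_0$, satisfies
\begin{equation} \label{error}
\|\mathcal E\|_{\cY} \leq C(\ep + t_0).
\end{equation}

Next we invert the linearization $\bar\cL$ of \eqref{eq3} at $\bar U$.
Let $\chi_r$ be a cut-off function which equals $1$ on $B_r$ and is supported in $B_{3r/2}$.
Given $h \in \cY$, let $\Phi_1$ be the solution of $\cL\Phi_1 = \chi_1h$ from Proposition~\ref{inverse}.
The linearization of \eqref{eq3} at $(1-\chi_{1/4})\bar U$ has smooth coefficients on $M \times [-t_0,0]$, with uniform bounds.
As in Lemma~\ref{cauchy}, we solve this linear system with right side $(1-\chi_1)h$ and zero initial value, and call the solution $\Phi_2$.
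Set
\[
\Phi = \chi_2 \Phi_1 + (1-\chi_{1/2})\Phi_2.
\]
Then $\|\Phi\|_{\cX} \leq C\|h\|_{\cY}$.

The difference $\bar\cL\Phi - h$ consists of $(\bar\cL - \cL)(\chi_2\Phi_1)$ and two commutators.
The first term comes from the metric and has norm at most $C\ep\|h\|_{\cY}$.
The commutators contain only $\phi_i$ and $\nabla\phi_i$, and they are supported in $\frac12 \leq |x| \leq 3$.
Near this annulus $\phi_i(-t_0)=0$ if $t_0$ is small.
So there $|\phi_i|_0 \leq Ct_0\|h\|_{\cY}$, and by interpolation $|\phi_i|_1 \leq Ct_0^{1/2}\|h\|_{\cY}$.
Thus
\[
\|\bar\cL\Phi - h\|_{\cY} \leq C\left(\ep + t_0^{1/2}\right) \|h\|_{\cY}.
\]
For small $\ep$ and $t_0$, a Neumann series gives a uniformly bounded right inverse $\mathcal G : \cY \to \cX$ of $\bar\cL$.
Every element of its range is of the above form, so it has a smooth initial value.

Now $U = \bar U + \Phi$ solves \eqref{eq3} if
\begin{equation} \label{fixed}
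\Phi = \mathcal G\left( \mathcal E + \mathcal Q(\Phi) \right), \qquad \mathcal Q(\Phi) = \cN(\bar U+\Phi) - \cN(\bar U) - D\cN(\bar U)\Phi.
\end{equation}
By \eqref{symbol}, $\ell^\gamma\mathcal Q(\Phi)$ is a smooth function of $(\phi,\ell\nabla\phi,\ell^2\nabla^2\phi,\eta)$ which vanishes to second order, with coefficients bounded in the local norms.
Since $\ell^\alpha$ is bounded on $M$, we get
\[
\|\mathcal Q(\Phi) - \mathcal Q(\Phi')\|_{\cY} \leq C \left( \|\Phi\|_{\cX} + \|\Phi'\|_{\cX} \right) \|\Phi-\Phi'\|_{\cX}
\]
on the unit ball of $\cX$.
By \eqref{error} and the contraction principle, \eqref{fixed} has a solution when $\ep$ and $t_0$ are small.

We have obtained a classical solution of \eqref{eq2} on $M \times [-t_0,0)$ with smooth initial data.
On compact time intervals $f_t$ and $df$ are bounded, so the solution is smooth by Proposition~\ref{local}.
We have $|df| \leq C/\ell$ everywhere.
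At $x_0$, $|\nabla F|$ is a positive multiple of $\lambda^{-1}$, while $|\nabla\phi| \leq C\lambda^{\alpha-1}$.
So $\|df(t)\|_{L^\infty}$ is comparable to $(-t)^{-1/\gamma}$ as $t \nearrow 0$.
Translating time and returning to \eqref{eq1} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sharp}]
By Theorem~\ref{main1}, (2) implies (1).
Suppose $2b<\kappa$.
Rescaling the target preserves the ratio $b/\kappa$, so we may assume $\kappa=1$.
Choose $n$ with $2b<\frac{n-2}{n}$, and let $(f,\rho)$ be the singular solution from Theorem~\ref{main2}.

To normalize its initial factor $\rho_0$, give $M \times S^1$ the metric
\[
\hat g = \rho_0\, g_0 + \rho_0^{2-n} d\vartheta^2.
\]
Its volume density is $\rho_0$.
So for maps independent of $\vartheta$, we have $\tau_{\hat g}(f) = \rho_0^{-1}\tau(f)$ and $|df|_{\hat g}^2 = \rho_0^{-1}|df|^2$.
Hence $(f,\rho/\rho_0)$ solves \eqref{eq2} on $(M \times S^1,\hat g)$.
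It has $u_0=0$ and blows up in finite time.
\end{proof}

\section{Infinite time analysis - Proof of Theorem~\ref{main3}}
\label{sec6}

Let $(f,\rho)$ be a smooth solution of \eqref{eq2} on $M \times [0,\infty)$, and put $K(t) = \int_M \rho|f_t|^2$.
Then $\frac{d}{dt}E(f) = -K$, so $K$ is integrable on $[0,\infty)$.
Also $\frac{d}{dt}\int_M \rho = 2\beta E(f) \leq 2\beta E(f_0)$.
By the Cauchy-Schwarz inequality,
\begin{equation} \label{L1}
\|\tau(f(t))\|_{L^1}^2 \leq K(t) \int_M \rho \leq C(1+t)K(t).
\end{equation}
As $K$ is integrable, the right side tends to zero along some sequence $t_k \to \infty$.

If $b \geq \kappa$, that is $\beta \geq 2\kappa$, we can say more.
Integrating \eqref{bochner} over $M$ gives, as in \cite{P23},
\[
K'(t) \leq (2\kappa - \beta) \int_M |df|^2|f_t|^2 \leq 0.
\]
Then $tK(t) \leq 2\int_{t/2}^t K \to 0$, so any sequence $t_k \to \infty$ can be used.

Write $f_k = f(t_k)$.
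This sequence is bounded in $W^{1,2}$, and $\Delta f_k$ is bounded in $L^1$.
So it is precompact in $W^{1,1}$, and by interpolation in $W^{1,q}$ for every $q<2$.
After passing to a subsequence, $f_k \to f_\infty$ in these spaces and weakly in $W^{1,2}$.
We may also assume that $f_k$ and $df_k$ converge almost everywhere, and that $|df_k|^2\,dvol$ converges as a measure.
This defines $\nu$, and $\nu \geq 0$ by Fatou's lemma.

Suppose first that $N$ is homogeneous.
We use the conservation laws of H\'elein \cite{H91}.
Choose Killing fields $X_1,\dots,X_l$ which span every tangent space of $N$.
Since $\nabla X_j$ is skew-symmetric,
\[
\operatorname{div} \langle df_k, X_j(f_k)\rangle = \langle \tau(f_k), X_j(f_k)\rangle \to 0 \quad \text{in } L^1.
\]
Hence the $L^2$ forms $\langle df_\infty, X_j(f_\infty)\rangle$ are divergence free.
The bundle map $N \times \R^l \to TN$ given by the $X_j$ has a smooth right inverse.
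So every bounded $W^{1,2}$ vector field $V$ along $f_\infty$ can be written as $V = \sum_j \varphi_j X_j(f_\infty)$ with $\varphi_j \in W^{1,2} \cap L^\infty$.
Using skew-symmetry again,
\[
\int_M \langle df_\infty, \nabla V\rangle = \sum_j \int_M \langle df_\infty, X_j(f_\infty)\rangle \cdot d\varphi_j = 0.
\]
Thus $f_\infty$ is weakly harmonic.

Now let $N$ be arbitrary.
The functions $A(f_k)(df_k,df_k) = \tau(f_k) - \Delta f_k$ are bounded in $L^1$, so they converge as measures to $-\Delta f_\infty$.
Therefore
\[
\sigma = -\Delta f_\infty - A(f_\infty)(df_\infty,df_\infty)
\]
is a measure.
Apply Fatou's lemma to the nonnegative functions $\|A\|_\infty|df_k|^2 \pm \langle A(f_k)(df_k,df_k),e\rangle$, for unit vectors $e \in \R^L$.
This gives $|\sigma| \leq C\nu$.

On the other hand, $\sigma \in W^{-1,2} + L^1$.
For a compact set $\Sigma$ of zero capacity, take smooth functions $0 \leq \psi_j \leq 1$ which equal $1$ on $\Sigma$, have supports shrinking to $\Sigma$, and tend to zero in $W^{1,2}$.
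Testing $\sigma$ with $\psi_j$ gives $\sigma(\Sigma)=0$.
By inner regularity, $|\sigma|$ vanishes on every Borel set of zero capacity.
If $\nu$ is carried by such a set, then $\sigma=0$ and $f_\infty$ is weakly harmonic.
This proves Theorem~\ref{main3}.

\begin{thebibliography}{99}

\bibitem{BW15} P. Bizo\'n and A. Wasserman. Nonexistence of shrinkers for the harmonic map flow in higher dimensions. \emph{Int. Math. Res. Not.}, 2015(17):7757--7762, 2015.

\bibitem{BR17} R. Buzano and M. Rupflin. Smooth long-time existence of harmonic Ricci flow on surfaces. \emph{J. Lond. Math. Soc.}, 95:277--304, 2017.

\bibitem{CDY92} K.-C. Chang, W.-Y. Ding, and R. Ye. Finite-time blow-up of the heat flow of harmonic maps from surfaces. \emph{J. Differential Geom.}, 36:507--515, 1992.

\bibitem{CD90} Y. Chen and W.-Y. Ding. Blow-up and global existence for heat flows of harmonic maps. \emph{Invent. Math.}, 99:567--578, 1990.

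\bibitem{CS89} Y. Chen and M. Struwe. Existence and partial regularity results for the heat flow for harmonic maps. \emph{Math. Z.}, 201:83--103, 1989.

\bibitem{CRS19} C. Collot, P. Rapha\"el, and J. Szeftel. On the stability of type I blow up for the energy super critical heat equation. \emph{Mem. Amer. Math. Soc.}, 260(1255), 2019.

\bibitem{CG89} J.-M. Coron and J.-M. Ghidaglia. Explosion en temps fini pour le flot des applications harmoniques. \emph{C. R. Acad. Sci. Paris S\'er. I}, 308:339--344, 1989.

\bibitem{D85} S. K. Donaldson. Anti self-dual Yang-Mills connections over complex algebraic surfaces and stable vector bundles. \emph{Proc. London Math. Soc.}, 50:1--26, 1985.

\bibitem{ES64} J. Eells and J. H. Sampson. Harmonic mappings of Riemannian manifolds. \emph{Amer. J. Math.}, 86:109--160, 1964.

\bibitem{EW76} J. Eells and J. C. Wood. Restrictions on harmonic maps of surfaces. \emph{Topology}, 15:263--266, 1976.

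\bibitem{F99} H. Fan. Existence of the self-similar solutions in the heat flow of harmonic maps. \emph{Sci. China Ser. A}, 42:113--132, 1999.

\bibitem{H67} P. Hartman. On homotopic harmonic maps. \emph{Canad. J. Math.}, 19:673--687, 1967.

\bibitem{H91} F. H\'elein. Regularity of weakly harmonic maps from a surface into a manifold with symmetries. \emph{Manuscripta Math.}, 70:203--218, 1991.

\bibitem{K} T. Kato. \emph{Perturbation Theory for Linear Operators}. Springer, second edition, 1976.

\bibitem{L00} L. Lorenzi. Optimal Schauder estimates for parabolic problems with data measurable with respect to time. \emph{SIAM J. Math. Anal.}, 32:588--615, 2000.

\bibitem{M12} R. M\"uller. Ricci flow coupled with harmonic map flow. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 45:101--142, 2012.

\bibitem{P22} W. Park. A new conformal heat flow of harmonic maps. arXiv:2202.05978.

\bibitem{P23} W. Park. Smoothness of conformal heat flow of harmonic maps. arXiv:2304.03444.

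\bibitem{P25} W. Park. Regularized $n$-conformal heat flow and global smoothness. arXiv:2502.10679.

\bibitem{P26} W. Park. Extrinsic bi-conformal heat flow and its smoothness. arXiv:2603.04258.

\bibitem{S85} M. Struwe. On the evolution of harmonic mappings of Riemannian surfaces. \emph{Comment. Math. Helv.}, 60:558--581, 1985.

\end{thebibliography}

\end{document}
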